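# $\lambda_\infty$ & the Maximum Degree: Tight NP-Hardness of Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

The Poincaré-type constant $\lambda_\infty$ of Bobkov, Houdré, and Tetali is the functional counterpart of vertex expansion. On graphs of maximum degree $\Delta$, semidefinite programming approximates it within a factor $O(\log\Delta)$. A matching lower bound has been known only under the Small Set Expansion hypothesis. Farhadi, Louis, Singh, and Tetali proved that computing $\lambda_\infty$ of a weighted star to polynomially many bits is NP-hard, which does not exclude an approximation scheme.

We show that for every sufficiently large constant $\Delta$, approximating $\lambda_\infty$ within $c\log\Delta$ is NP-hard, where $c>0$ is an absolute constant. This holds for unweighted graphs with the uniform measure, under deterministic reductions. Hence, unless $\mathrm P=\mathrm{NP}$, the best approximation ratio is $\Theta(\log\Delta)$.

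## 1 Introduction

The spectral gap of a graph estimates its edge expansion and is easy to compute. To obtain a similar handle on vertex expansion, Bobkov, Houdré, and Tetali [BHT00] associated with a graph $G=(V,E)$ and a probability measure $\pi$ on $V$ the quantity
$$
\lambda_\infty(G,\pi)=\inf_{f}\frac{\mathbb E_{v\sim\pi}\max_{u\in N(v)}|f(u)-f(v)|^2}{\operatorname{Var}_\pi f},
$$
where $f:V\to\mathbb R$ has positive variance. They proved that the vertex expansion lies between $\Omega(\lambda_\infty)$ and $O(\lambda_\infty+\sqrt{\lambda_\infty})$. We write $\lambda_\infty(G)$ when $\pi$ is uniform.

Steurer and Tetali observed that a semidefinite relaxation approximates $\lambda_\infty$ within $O(\log\Delta)$; see [LRV13]. The results of Louis, Raghavendra, and Vempala [LRV13] show that this order is optimal under the Small Set Expansion hypothesis [RS10], which to our knowledge is still open. Farhadi, Louis, Singh, and Tetali [FLST20] gave the first NP-hardness result. Their reduction from Partition produces weighted stars and an exponentially small gap, and they also give an approximation scheme for stars. We know of no earlier NP-hardness of approximating $\lambda_\infty$ within any fixed factor above one.

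The difficulty is that $\lambda_\infty$ imposes only one global normalization, so a solution may ignore the local gadgets of a reduction. Khot [Kho06] overcame the same obstacle for bisection and dense subgraph problems with a quasi-random PCP of subexponential size. A recent preprint of OpenAI [OAI26] proves that Uniform Sparsest Cut is NP-hard to approximate within any constant, and Rashkovits [Ras26] reduces a weighted cut gap problem to Densest $k$-Subgraph. Such gaps for cuts do not pass to $\lambda_\infty$ through the Cheeger inequality, which loses a square root.

### 1.1 Results & Organization

**Theorem 1.** *There are absolute constants $c>0$ and $\Delta_0$ such that for every $\Delta\ge\Delta_0$ there is a rational $\alpha>0$ with the following property. Given a connected simple graph $G$ of maximum degree at most $\Delta$, it is NP-hard to distinguish*
$$
\lambda_\infty(G)\le\alpha\qquad\text{from}\qquad\lambda_\infty(G)\ge c\,\alpha\log\Delta .
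$$

The factor is optimal up to the value of $c$. In particular, on general graphs $\lambda_\infty$ has no constant-factor approximation unless $\mathrm P=\mathrm{NP}$.

Section 2 establishes a small fixed gap for the fraction of hyperedges met by half of the vertices. Section 3 amplifies it to a large gap for small sets, using a norm inequality that tensorizes. Section 4 turns this into a $\log d$ gap for a Rayleigh quotient on hypergraphs of arity $d$. Section 5 returns to graphs. Two technical proofs are in the Appendix.

The algebraic core of Section 2 has three ingredients that appear earlier in [OAI26]: encoding by matrix minors, rank-one directions from the Garcia–Stichtenoth tower, and correction along most directions. We claim no priority for these, and a statement like Theorem 3 may be extractable from that construction. We prove all that we need and use no result of [OAI26]. The Hadamard-table tests follow [Kho06], the vanishing certificates are in the style of [BS08], and the homogeneous quadratic encoding is in the style of [AK14]. Amplifying such gaps by products goes back to [Fei02, Kho06]. Our main contribution is the reduction in Sections 3–5.

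**Definition 2.** A *$d$-ary hypergraph* $H$ is a finite set with a full-support probability measure $\mu$, together with a distribution on $d$-tuples $e$ (*edges*) in which every entry has law $\mu$. Entries may repeat, so we can always increase $d$ by padding. Put
$$
\operatorname{hit}(S)=\Pr_e[e\text{ meets }S],\qquad \operatorname{osc}_eF=\max_eF-\min_eF,\qquad \gamma(H)=\inf_F\frac{\mathbb E_e(\operatorname{osc}_eF)^2}{\operatorname{Var}_\mu F}.
$$

The last quantity is a version of the hypergraph eigenvalue of [CLTZ18]. A hypergraph is presented as a list of edges on which the distribution is uniform. Each distribution below uses a constant number of uniform choices from sets of polynomial size, mixed with constant rational weights. So these lists can be written in polynomial time.

## 2 Hitting Edges with Half of the Vertices

This section proves the following starting gap.

**Theorem 3.** *There are rational constants $\beta,\varepsilon\in(0,1)$ such that, given a $256$-ary hypergraph with uniform $\mu$, it is NP-hard to distinguish:*

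- **Yes:** *some $S$ has $\mu(S)=1/2$ and $\operatorname{hit}(S)\le\beta$.*
- **No:** *every $S$ with $\mu(S)\ge1/2-\varepsilon$ has $\operatorname{hit}(S)\ge\beta+\varepsilon$.*

Let $\mathbb F$ be the field of size $q=q_0^2=2^\ell$, with trace $\operatorname{Tr}:\mathbb F\to\mathbb F_2$. The number $q$ is a large constant, fixed at the end of the section. Until then, $o(1)$ tends to zero as $q\to\infty$, uniformly in the input, and other constants do not depend on $q$.

We reduce from 3-colorability of a connected graph $\Gamma$. Name its vertices by strings in $\{0,1\}^m$, with $m=O(\log|V(\Gamma)|)$, leaving some string $z_*$ unused. Fix a vertex $z_0$ and define
$$
\Psi_{z,z'}(a,b)=\begin{cases}a^2+ab+b^2&\text{if }zz'\in E(\Gamma),\\ a+b&\text{if }z=z',\\ a+1&\text{if }(z,z')=(z_0,z_*),\\ 0&\text{otherwise.}\end{cases}
$$
The system
$$
\Psi_{z,z'}(a_z,a'_{z'})=0\qquad\text{for all }z,z'\in\{0,1\}^m \tag{1}
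$$
is solvable over $\mathbb F$ exactly when $\Gamma$ is 3-colorable. Indeed, it says that $a'=a$, that $a_{z_0}=1$, and that adjacent values differ by a primitive cube root of unity.

### 2.1 An Expanding Family of Lines

**Fact 4** ([GS96, SAKSD01]). *For every $i\ge1$ there is a function field over $\mathbb F$ of genus at most $q_0^i$ with distinct rational places $P_\infty,P_1,\dots,P_N$, where $N=q_0^i(q_0-1)$. For fixed $q$, a basis of the Riemann–Roch space $\mathcal L(kP_\infty)$ and its values at the $P_j$ can be computed in time $\operatorname{poly}(k,N)$.*

Take the least $i\ge1$ with $q_0^i\ge m$, so $N\le qm$. By Riemann–Roch, $\mathcal L(2q_0^iP_\infty)$ contains $m$ independent functions, and evaluation at the $P_j$ is injective on this space. Let $\xi_j\in\mathbb F^m$ be the vector of their values at $P_j$. After a change of basis, the $\xi_j$ include all standard basis vectors. Thus
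$$X=\operatorname{span}\{\xi_j\xi_j^T:j\le N\}\subseteq\mathbb F^{m\times m}$$
contains all diagonal matrices and has dimension at most $N$. A nonzero linear form on $X$, evaluated at $\xi_j\xi_j^T$, is the value at $P_j$ of a nonzero function in $\mathcal L(4q_0^iP_\infty)$. It therefore vanishes for at most a $4/(q_0-1)$ fraction of the $j$.

Consider a basis of the linear forms on $X$ that vanish on diagonal matrices, together with the $m$ functions $x_{ii}(x_{ii}+1)$. Applying these to both coordinates of $(x,x')\in X^2$ gives functions $Z_1,\dots,Z_M$ with $M\le2(N+m)$. All of them vanish when $x$ and $x'$ are diagonal $0/1$ matrices. Set
$$
U=\mathbb F^M,\qquad Y=X\times X\times U,\qquad Z(y)=\big(0,0,(Z_k(x,x'))_{k\le M}\big)\quad\text{for }y=(x,x',u).
$$
For fixed $q$, the size $|Y|=q^{O(qm)}$ is polynomial.

A random *direction* is $v=(a\,\xi_j\xi_j^T,\ a'\xi_{j'}\xi_{j'}^T,\ w)$, with $a,a'\in\mathbb F$, $j,j'\le N$, and $w\in U$ independent and uniform. A *line* is a map $t\mapsto y+tv$ on $\mathbb F$, where $v$ is a direction. A nonzero linear form $\Lambda$ on $Y$ satisfies
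$$\Pr_v[\Lambda(v)=0]\le\lambda:=\frac4{q_0-1}+\frac1q=o(1).$$
This probability is the eigenvalue of the operator $Tf(y)=\mathbb E_{v,t}f(y+tv)$ at the character $(-1)^{\operatorname{Tr}\Lambda}$. Hence for real $f$,
$$
\operatorname{Var}_{y,v}\big(\mathbb E_tf(y+tv)\big)=\langle f,Tf\rangle-(\mathbb Ef)^2\le\lambda\operatorname{Var}f,\qquad \operatorname{Var}(Tf)\le\lambda^2\operatorname{Var}f. \tag{2}
$$

### 2.2 An Algebraic Verifier

For $z\in\{0,1\}^m$ let $\phi_z(x)=\det(x+I+\operatorname{diag}z)$. Then $\phi_z(\operatorname{diag}z')=\mathbf 1[z=z']$, and multilinearity in the rows gives $\sum_z\phi_z=\det I=1$. Put
$$
\Psi(y;a,b)=\sum_{z,z'}\phi_z(x)\,\phi_{z'}(x')\,\Psi_{z,z'}(a,b).
$$
Write $\partial_hf(y)=f(y+h)+f(y)$. Given a table $s=(s_1,s_2,s_3):Y\to\mathbb F^3$, the verifier picks a uniform $y$ and runs one of the following tests, chosen uniformly.

- **(T1)** $\partial_{t_1v}\cdots\partial_{t_7v}s(y)=0$, for a random direction $v$ and uniform $t_1,\dots,t_7\in\mathbb F$.
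- **(T2)** $\partial_hs_1(y)=0$, for uniform $h\in0\times X\times U$.
- **(T3)** $\partial_hs_2(y)=0$, for uniform $h\in X\times0\times U$.
- **(T4)** $\partial_h\partial_{h'}s_3(y)=0$, for uniform $h,h'\in0\times0\times U$.
- **(T5)** $s_3(y+Z(y))+s_3(y)=\Psi(y;s_1(y),s_2(y))$.

Each test queries at most $128$ points, and each queried point is uniform in $Y$.

**Lemma 5.** *There is an absolute constant $\delta_0>0$ such that the following holds for large $q$. If (1) is solvable, some table is always accepted and has degree at most $6$ on every line. Otherwise every table is rejected with probability at least $\delta_0$.*

We use two standard facts. First, the *binary degree* of a function on $\mathbb F\cong\mathbb F_2^\ell$ is its degree as a polynomial map over $\mathbb F_2$. It is at most $k$ exactly when all $(k+1)$-fold differences vanish. It is at most the ordinary degree and is subadditive under products. A nonzero function of binary degree at most $k$ is nonzero on at least a $2^{-k}$ fraction of its domain.

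Second, the periods of a function form a group. Changing one $h_i$ at a time therefore gives the following.

**Fact 6.** *Let $B$ be a subgroup of $Y$. If $\partial_{h_1}\cdots\partial_{h_j}f\not\equiv0$ for some tuple in $B^j$, then this holds for at least a $2^{-j}$ fraction of $B^j$.*

The next lemma is proved in Appendix A.1.

**Lemma 7.** *Let $\delta$ be below a suitable absolute constant and let $q$ be large. Suppose $s$ fails (T1) with probability at most $\delta$. Then there are a table $g$, differing from $s$ on at most a $4\sqrt\delta$ fraction of $Y$, and a set $V'$ of directions of probability at least $1/2$, such that $g$ has binary degree at most $6$ on every line with direction in $V'$.*

*Proof of Lemma 5.* **Completeness.** Let $\mathcal P_k$ consist of the functions of $(x,x')$ that have degree at most $k$ on every line, and let $\mathcal J_k=\{\sum_jZ_jQ_j:Q_j\in\mathcal P_k\}$. A determinant is affine along a rank-one direction, so $\phi_z$ and its cofactors lie in $\mathcal P_1$.

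Suppose $z_i\ne z'_i$. Off-diagonal entries of $x$ are linear combinations of the $Z_j$, so expansion along row $i$ gives
$$
\phi_z=(x_{ii}+1+z_i)A+B,\qquad \phi_{z'}=(x_{ii}+1+z_i')A'+B',
$$
with $A,A'\in\mathcal P_1$ and $B,B'\in\mathcal J_1$. Therefore
$$
\phi_z(x)\phi_{z'}(x)=x_{ii}(x_{ii}+1)AA'+B\phi_{z'}+(x_{ii}+1+z_i)AB'\in\mathcal J_3 .
$$
Given a solution $a$ of (1), let $P=\sum_za_z\phi_z$. Since $\sum_z\phi_z=1$, we get $\phi_z(x)(P(x)-a_z)\in\mathcal J_3$, and likewise in $x'$. Since $\Psi_{z,z'}(a_z,a_{z'})=0$,
$$
\Psi_{z,z'}(P(x),P(x'))=(P(x)-a_z)L_1+(P(x')-a_{z'})L_2
$$
for some $L_1,L_2\in\mathcal P_1$. Thus $\Psi(y;P(x),P(x'))=\sum_jZ_jQ_j$ with $Q_j\in\mathcal P_5$. The table $s(y)=(P(x),P(x'),\sum_ju_jQ_j(x,x'))$ has degree at most $6$ on lines and passes all five tests.

**Soundness.** Suppose $s$ fails each test with probability at most a sufficiently small absolute constant $\delta$. Take $g$ and $V'$ from Lemma 7. Then $g$ fails each of (T2)–(T5) with probability at most $17\sqrt\delta<2^{-18}$.

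Consider any function on $Y$ of binary degree at most $14$ along $V'$, and let $E$ be its support, of density $\mu(E)$. By (2),
$$2^{-15}\mu(E)\le\langle1_E,T1_E\rangle\le\mu(E)^2+\lambda\mu(E).$$
So such a function either vanishes identically or has $\mu(E)\ge2^{-16}$.

Apply this dichotomy to $\partial_hg_1$, $\partial_hg_2$, and $\partial_h\partial_{h'}g_3$. With Fact 6, it shows that $g$ satisfies (T2)–(T4) identically. In particular, $g_1$ depends only on $x$, $g_2$ depends only on $x'$, and $h\mapsto\partial_hg_3(y)$ is additive on $0\times0\times U$.

Write $Z(y)=\sum_ic_i(y)b_i$ in an $\mathbb F_2$-basis $(b_i)$ of $0\times0\times U$. Each bit $c_i$ has binary degree at most $2$ on lines. The left side of (T5) equals $\sum_ic_i(y)\partial_{b_i}g_3(y)$, which has binary degree at most $8$ along $V'$. The right side has binary degree at most $14$. By the dichotomy, (T5) also holds identically. At the points $y=(\operatorname{diag}z,\operatorname{diag}z',0)$ we have $Z(y)=0$, and (T5) becomes (1). So we may take $\delta_0=\delta/5$. ∎

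### 2.3 The Reduction

For $s\in\mathbb F^3$, let $\hat s\in\mathbb F_2^{1+3\ell}$ consist of a $1$ in position $0$ followed by the bits of $s$, and put $[s]=\hat s\hat s^T$. Let $\Sigma$ be the $\mathbb F_2$-span of these matrices. Every polynomial of degree at most two in $s$ is an $\mathbb F_2$-linear function of $[s]$.

Every $\sigma\in\Sigma$ is symmetric and satisfies $\sigma_{ii}=\sigma_{0i}$. If it has rank one, then $\sigma=bb^T$ with $b_i=b_0b_i$, which forces $b_0=1$. So the rank-one elements of $\Sigma$ are exactly the matrices $[s]$.

Let $C$ be the $\mathbb F_2$-span of the maps $t\mapsto[s(t)]$, where $s$ is a triple of polynomials of degree at most $6$. Points of $\mathbb F$ *determine* $C$ if only the zero word vanishes on all of them. The next lemma is proved in Appendix A.2.

**Lemma 8.** *A nonzero word of $C$ vanishes on an $o(1)$ fraction of $\mathbb F$. With probability $1-o(1)$, $49$ independent uniform points determine $C$.*

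The vertex set is $W=Y\times\Sigma^*$, where $\Sigma^*$ is the dual space over $\mathbb F_2$. There are three kinds of edges.

**(E1)** Pick a random line $t\mapsto y+tv$. Pick uniform $t_1,\dots,t_{99}$, conditioned on the event $\mathcal G$ that every $49$ of them determine $C$. Pick $\psi_1,\dots,\psi_{99}\in\Sigma^*$ uniformly subject to $\sum_i\psi_i(a(t_i))=0$ for all $a\in C$. The edge is $((y+t_iv,\psi_i))_{i\le99}$.

**(E2)** Pick $y,\psi$ and binary vectors $b,b'$ uniformly, and let $\psi'(\sigma)=b^T\sigma b'$. The edge is $((y,\psi),(y,\psi+\psi'))$.

**(E3)** Sample a test of the verifier. After padding, it reads $\sum_{i=1}^{128}\Lambda_i([s(y_i)])=0$ for $\mathbb F_2$-linear maps $\Lambda_i:\Sigma\to\mathbb F^3$. Pick a uniform $\mathbb F_2$-linear functional $\chi$ on $\mathbb F^3$, uniform bits $b_i$ with $\sum_i b_i=0$, and independent uniform $\psi_i$. Let $\psi_i'(\sigma)=\chi(\Lambda_i\sigma)+b_i\sigma_{00}$. The edge consists of all $(y_i,\psi_i)$ and $(y_i,\psi_i+\psi_i')$.

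Every entry of every edge is uniform in $W$. In (E1) this holds because, on $\mathcal G$, no word of $C$ is nonzero at exactly one of the $99$ positions.

Let $p_j(A)$ be the probability that an edge of kind $j$ lies inside $A\subseteq W$. For $\sigma:Y\to\Sigma\setminus\{0\}$, call $A^\sigma=\{(y,\psi):\psi(\sigma(y))=0\}$ a *linear set*. It has measure $1/2$. Directly from the definitions,
$$
p_2(A^\sigma)=\tfrac14\big(1+\mathbb E_y2^{-\operatorname{rank}\sigma(y)}\big),\qquad p_3(A^{[s]})=2^{-255}\big(1-\tfrac12\Pr[s\text{ is rejected}]\big). \tag{3}
$$

**Lemma 9.** *If $s$ has degree at most $6$ on every line, then $p_1(A^{[s]})\ge2\cdot2^{-99}$. For any $A$, let $\delta_1$ be the minimum of $\mu(A\triangle A^\sigma)$ over linear sets. Then*
$$p_1(A)\le\mu(A)^{99}+2^{-99}(1-\delta_1)+o(1).$$

*Proof.* Fix a line and put $\hat f_t(\sigma)=\mathbb E_\psi\,1_A(y+tv,\psi)(-1)^{\psi(\sigma)}$. For $(t_i)\in\mathcal G$, Fourier expansion shows that the edge lies inside $A$ with probability
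$$
\sum_{a\in C}\ \prod_{i=1}^{99}\hat f_{t_i}(a(t_i)). \tag{4}
$$
For $A=A^{[s]}$ all terms are nonnegative, and the words $0$ and $t\mapsto[s(y+tv)]$ each contribute $2^{-99}$. This proves the first claim.

For general $A$, fix $\eta>0$ and define
$$
\beta_a=\mathbb E_t\hat f_t(a(t)),\qquad \mathcal S=\{a\in C\setminus\{0\}:\mathbb E_t|\hat f_t(a(t))|\ge\eta\}.
$$
Parseval's identity gives $\sum_{\sigma\ne0}\hat f_t(\sigma)^2=\hat f_t(0)-\hat f_t(0)^2\le1/4$. By Lemma 8, any bounded number of distinct nonzero words take distinct nonzero values at all but an $o(1)$ fraction of the $t$. For these words, the sum of $\mathbb E_t\hat f_t(a(t))^2$ is thus at most $1/4+o(1)$. It follows that for large $q$,
$$|\mathcal S|\le\eta^{-2},\qquad \sum_{a\in\mathcal S}\beta_a^2\le\tfrac14+o(1).$$

Suppose $t_1,\dots,t_{49}$ and $t_{50},\dots,t_{98}$ each determine $C$. Then Cauchy–Schwarz and Parseval give $\sum_a\prod_{i\le98}|\hat f_{t_i}(a(t_i))|\le1$. Averaging over $t_{99}$ shows that the words outside $\mathcal S\cup\{0\}$ contribute at most $\eta/\Pr[\mathcal G]=\eta+o(1)$ to the mean of (4). Each remaining word contributes $\beta_a^{99}+o(1)$.

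Let $\kappa(y)$ be the least relative distance from $\{\psi:(y,\psi)\in A\}$ to a hyperplane $\{\psi:\psi(\sigma)=0\}$ with $\sigma\neq0$. Then $\mathbb E\kappa=\delta_1$, and $\hat f_t(\sigma)\le\frac12-\kappa(y+tv)$ for $\sigma\ne0$. By (2), on all but an $o(1)$ fraction of the lines,
$$\beta_0=\mu(A)+o(1),\qquad \beta_a\le\tfrac12-\delta_1+o(1)\quad\text{for all }a\ne0.$$
Since $99$ is odd, negative $\beta_a$ only decrease the sum. Hence
$$
p_1(A)\le\mu(A)^{99}+\tfrac14\max(0,\tfrac12-\delta_1)^{97}+\eta+o(1).
$$
The middle term is at most $2^{-99}(1-\delta_1)$, and $\eta$ was arbitrary. ∎

*Proof of Theorem 3.* Mix the three kinds of edges with weights proportional to $2^{113}$, $2^{12}$, and $1$. Put
$$p=2^{113}p_1+2^{12}p_2+p_3,\qquad p_*=2^{15}+2^{12}\cdot\tfrac38+2^{-255}.$$
If $\Gamma$ is 3-colorable, then Lemmas 5 and 9 and (3) give a set $A$ with $\mu(A)=1/2$ and $p(A)\ge p_*$.

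Otherwise, take any $A$ and a nearest linear set $A^\sigma$, at distance $\delta_1$. Let $\delta_2$ be the fraction of $y$ with $\operatorname{rank}\sigma(y)\ge2$, and choose a table $s$ with $[s(y)]=\sigma(y)$ at all other points. Entries of edges are uniform, so (3) and Lemma 5 give
$$
p_2(A)\le\tfrac38-\tfrac1{16}\delta_2+2\delta_1,\qquad p_3(A)\le2^{-255}-2^{-256}\delta_0+256(\delta_1+\delta_2).
$$
Combine these with Lemma 9. The resulting coefficients of $\delta_1$ and $\delta_2$ are nonpositive, and so
$$
p(A)\le p_*-2^{-256}\delta_0+2^{113}\big(\mu(A)^{99}-2^{-99}\big)+o(1).
$$
Fix $q$ large and $\varepsilon$ small. Then $p(A)\le p_*-2^{-257}\delta_0$ whenever $\mu(A)\le1/2+\varepsilon$. To finish, set $S=W\setminus A$, normalize the weights, and decrease $\varepsilon$ if necessary. ∎

## 3 Hitting Edges with Small Sets

We now amplify the gap while keeping the arity polynomial in it.

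**Theorem 10.** *For every power of two $L\ge2$ there are rationals $0<\rho\le h\le1$, with $1/(L\rho)$ an integer, and an integer $d_0\le L^{O(1)}$, for which the following holds. Given a $d_0$-ary hypergraph on a set $\Omega$ with uniform $\mu$, it is NP-hard to distinguish:*

- **Yes:** *some $S$ has $\mu(S)=\rho$ and $\operatorname{hit}(S)\le h$.*
- **No:** *every $S$ with $\mu(S)\le L\rho$ has $\operatorname{hit}(S)\ge L\,\frac h\rho\,\mu(S)$.*

Start with an instance of Theorem 3 on $W$, with hitting function $\operatorname{hit}_0$. Put
$$\eta=\varepsilon^2/8,\qquad \zeta=\eta\varepsilon/10,\qquad h_0=\frac{2+\eta\beta}{3+\eta}\in[\tfrac12,1].$$
A random *cell* is all of $W$, a uniform singleton, or a random edge, with weights proportional to $1$, $2$, and $\eta$. A cell of $W^n$ is a product of $n$ independent cells. Let $N_n(f)$ be the expected maximum of $f\ge0$ on such a cell.

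**Lemma 11.** *In the Yes case, some $S\subseteq W^n$ has $\mu(S)=2^{-n}$ and $N_n(1_S)\le h_0^n$. In the No case, every $f\ge0$ satisfies*
$$N_n(f)\ge\theta^n\|f\|_2,\qquad\text{where }\theta=(1+\zeta)\sqrt2\,h_0 .$$

*Proof.* For the Yes case, take the $n$-th power of the set in Theorem 3.

For the No case, first let $n=1$. Let $S\ne\emptyset$ and $x=\sqrt{2\mu(S)}\le\sqrt2$. We claim that
$$
(3+\eta)N_1(1_S)=2x+(x-1)^2+\eta\operatorname{hit}_0(S)\ \ge\ (2+\eta\beta)x+\eta\varepsilon/2 .
$$
If $|x-1|\le\varepsilon/2$, then $\mu(S)\ge1/2-\varepsilon$, so $\operatorname{hit}_0(S)\ge\beta+\varepsilon\ge\beta x+\varepsilon/2$. Otherwise $(x-1)^2\ge2\eta\ge\eta\beta x+\eta\varepsilon/2$. This proves the claim.

Since $(2+\eta\beta)x\le5$, the claim gives $N_1(1_S)\ge\theta\sqrt{\mu(S)}$. Integrating over level sets,
$$
N_1(f)=\int_0^\infty N_1(1_{f>r})\,dr\ge\theta\int_0^\infty\|1_{f>r}\|_2\,dr\ge\theta\|f\|_2 .
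$$
An expected maximum is at least the maximum of the expectations. So by induction,
$$
N_n(f)\ge N_1\big(w\mapsto N_{n-1}(f(w,\cdot))\big)\ge\theta^{n-1}N_1\big(w\mapsto\|f(w,\cdot)\|_2\big)\ge\theta^n\|f\|_2 .\qquad∎
$$

*Proof of Theorem 10.* Let $n=O(\log L)$ be least with $(1+\zeta)^n\ge3L^{3/2}$. Set
$$\Omega=W^n,\qquad\rho=2^{-n},\qquad h=h_0^n,\qquad D=4L\cdot16^n .$$
For each $I\subseteq[n]$, partition $\Omega$ into *classes* according to the coordinates outside $I$. A cell is a union of classes of the partition in which $I$ indexes its factors equal to $W$.

View singletons as constant $256$-tuples. Each index in $[256]^n$ then selects one class of the cell, with the positions in $I$ ignored. Form an edge by drawing $D$ independent uniform points for each index from its class. Every entry is uniform in $\Omega$, and $d_0=256^nD=L^{O(1)}$. The edge lies inside the cell, which settles the Yes case.

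In the No case, let $\mu(S)\le L\rho$.

**Case 1: $\mu(S)\ge2^{n+1}/D$.** While some class of some partition meets $S$ in relative density strictly between $0$ and $1/D$, delete that class from $S$. Each class is deleted at most once, so we lose measure at most $2^n/D$. The remaining set $S'$ has $\mu(S')\ge\mu(S)/2$. If a cell meets $S'$, its sample meets $S'$ with probability at least $1-(1-1/D)^D\ge1/2$. Lemma 11 gives
$$
\operatorname{hit}(S)\ge\tfrac12(1+\zeta)^nh\sqrt{\frac{\mu(S)}{2\rho}}\ge L^{3/2}h\sqrt{\frac{\mu(S)}\rho}\ge L\frac h\rho\mu(S).
$$

**Case 2: $\mu(S)<2^{n+1}/D$.** The cell is all of $\Omega$ with probability at least $4^{-n}$. Therefore
$$
\operatorname{hit}(S)\ge4^{-n}\cdot\tfrac12\min(1,D\mu(S))\ge4^{-n}2^{-n-2}D\mu(S)=\frac L\rho\mu(S)\ge L\frac h\rho\mu(S).\qquad∎
$$

## 4 Oscillation on a Hypergraph

Here we pass from sets to real functions.

**Theorem 12.** *For every sufficiently large power of two $L$ there is a rational $\alpha'>0$ such that, given a connected $2^L$-ary hypergraph $H$, it is NP-hard to distinguish $\gamma(H)\le\alpha'$ from $\gamma(H)\ge L\alpha'/1080$.*

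Take an instance of Theorem 10, with $L$ large enough that $d:=2^L\ge d_0+1$. From now on $m=1/\rho$. We prove the gap for additive functions in §4.1 and for all functions in §4.2.

### 4.1 Additive Functions

Define two random tuples of points of $\Omega^m$.

**(A)** Split $[m]$ into $L$ equal groups and draw independent uniform $y,y'\in\Omega^m$. Take all $2^L$ points that agree on each group with either $y$ or $y'$.

**(B)** Draw an edge $(w_1,\dots,w_{d_0})$ and independent uniform $w_0,y_2,\dots,y_m\in\Omega$. Take the points $(w_j,y_2,\dots,y_m)$ for $0\le j\le d_0$.

Each tuple has at most $d$ entries, all uniform. For $\Phi:\Omega^m\to\mathbb R$, put
$$
\mathcal Q(\Phi)=\mathbb E(\operatorname{osc}_A\Phi)^2+h^{-1}\,\mathbb E(\operatorname{osc}_B\Phi)^2 .
$$
This is the square of a seminorm. Tuple (A) will penalize functions that are spread out, and (B) those concentrated on small sets. The grouping in (A) is modeled on Montgomery-Smith's treatment of Rademacher sums [MS90].

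**Lemma 13.** *Let $\Phi(y)=\sum_{i\le m}f(y_i)$. In the Yes case, $f=1_S$ gives $\mathcal Q(\Phi)\le8$. In the No case, $\mathcal Q(\Phi)\ge\frac L{18}\operatorname{Var}\Phi$ for every $f$.*

*Proof.* For $f=1_S$, the oscillation on (A) is at most the number of the $2m$ sampled coordinates that lie in $S$. This binomial variable has mean $2$ and second moment at most $6$. Tuple (B) contributes at most $(h+\rho)/h\le2$.

In the No case, shift $f$ so that $0$ is a median. Let $\tau\ge0$ be largest with $\mu(|f|\ge\tau)\ge L\rho$. Then $\mu(|f|>\tau)<L\rho$. Put
$$
s_1=\mathbb E\,f^2\mathbf 1[|f|>\tau],\qquad s_2=\mathbb E\min(f^2,\tau^2),
$$
so that $s_1+s_2\ge\operatorname{Var}f$.

With probability at least $1/2$ over $w_0$, the oscillation on (B) is at least $\max_{j\ge1}|f(w_j)|$. Apply the No condition to the level sets of $f^2\mathbf 1[|f|>\tau]$ and integrate. This gives
$$
h^{-1}\mathbb E(\operatorname{osc}_B\Phi)^2\ge\frac1{2h}\,\mathbb E\max_{j\ge1}f(w_j)^2\ge\frac{Lm}2s_1 . \tag{5}
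$$

For (A) we may assume $\tau>0$, since otherwise $s_2=0$. Let $a_i=f(y_i)-f(y_i')$ and $r=m/L$. Then
$$\operatorname{osc}_A\Phi=\sum_{\text{groups }I}\Big|\sum_{i\in I}a_i\Big| .$$
For one group $I$, put $V=\sum_{i\in I}\min(a_i^2,\tau^2)$. Given $y_i$, we have $|a_i|\ge|f(y_i)|$ with probability at least $1/2$. Also $s_2\ge\tau^2L\rho=\tau^2/r$. Hence
$$
\mathbb EV\ge rs_2/2\ge\tau^2/2,\qquad \mathbb EV^2\le(\mathbb EV)^2+\tau^2\mathbb EV\le3(\mathbb EV)^2 .
$$
By Hölder's inequality, $(\mathbb E\sqrt V)^2\ge(\mathbb EV)^3/\mathbb EV^2\ge rs_2/6$. The $a_i$ are independent and symmetric, so Khintchine's inequality gives $\mathbb E|\sum_{i\in I}a_i|\ge\mathbb E\sqrt{V/3}$. Therefore
$$
\mathbb E(\operatorname{osc}_A\Phi)^2\ge L^2\cdot\frac{rs_2}{18}=\frac{Lm}{18}s_2 . \tag{6}
$$
Add (5) and (6), and use $\operatorname{Var}\Phi=m\operatorname{Var}f$. ∎

### 4.2 General Functions

Let $K=\lceil4d/h\rceil+L$ and $k=Km$. The vertices of $H$ are the multisets of $k$ elements of $\Omega$, with the measure induced by $k$ independent uniform samples. Functions on vertices are thus symmetric functions on $\Omega^k$.

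There are three kinds of edges. The first two are (A) and (B), with the same $k-m$ independent uniform coordinates appended to every entry. The third, (C), consists of a uniform point of $\Omega^k$ and the point obtained by resampling its first coordinate. These last edges make $H$ connected.

Mix the three kinds with weights proportional to $1$, $1/h$, and $m$. With $\omega=1+1/h+m$, write
$$
\mathcal E(F)=\omega\,\mathbb E_e(\operatorname{osc}_eF)^2=\mathbb E(\operatorname{osc}_AF)^2+h^{-1}\mathbb E(\operatorname{osc}_BF)^2+m\,\mathbb E(\operatorname{osc}_CF)^2 .
$$

*Proof of Theorem 12.* In the Yes case take $F(y)=\sum_{i\le k}1_S(y_i)$. By Lemma 13, $\mathcal E(F)\le8+2m\rho=10$. Also $\operatorname{Var}F=k\rho(1-\rho)\ge K/2$. So $\gamma(H)\le\alpha':=20/(K\omega)$.

In the No case, let $F$ be symmetric, with orthogonal (Efron–Stein) decomposition $F=\sum_{I\subseteq[k]}F_I$; see [OD14, §8.3]. By symmetry, $\|F_I\|_2$ depends only on $|I|$, and
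$$
\sum_I|I|\,\|F_I\|_2^2=\frac k2\,\mathbb E(\operatorname{osc}_CF)^2\le\frac K2\mathcal E(F). \tag{7}
$$

Split $[k]$ into $K$ consecutive blocks of length $m$. Fix a block $b$ and values $x$ for the earlier blocks. Let $\Phi_{b,x}:\Omega^m\to\mathbb R$ be the average of $F$ over the later blocks, as a function of block $b$. Decompose it as
$$\Phi_{b,x}=\text{constant}+P_{b,x}+R_{b,x},$$
where $P_{b,x}$ is the part of degree one and $R_{b,x}$ is the part of degree at least two. By symmetry, $P_{b,x}$ has the form treated in Lemma 13. Orthogonality gives
$$
\operatorname{Var}F=\sum_b\mathbb E_x\big[\operatorname{Var}P_{b,x}+\|R_{b,x}\|_2^2\big]. \tag{8}
$$

The sum $\sum_b\mathbb E_x\|R_{b,x}\|_2^2$ is the total of $\|F_I\|_2^2$ over those $I$ whose two largest elements share a block. Let $I$ be a uniform set of size $j\ge2$. Its gaps are exchangeable, so the difference of its two largest elements has the same law as $\min I$. This difference is less than $m$ with probability at most $jm/k=j/K$. By (7),
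$$
\sum_b\mathbb E_x\|R_{b,x}\|_2^2\le\tfrac12\mathcal E(F). \tag{9}
$$

Convexity of $\mathcal Q$ and symmetry of $F$ give $\mathbb E_x\mathcal Q(\Phi_{b,x})\le\mathcal E(F)$ for every $b$. For any $R$ we have $(\operatorname{osc}_eR)^2\le2\sum_{y\in e}R(y)^2$, and therefore $\mathcal Q(R)\le(4d/h)\|R\|_2^2$. Now combine (8), (9), and Lemma 13:
$$
\begin{aligned}
\frac L{18}\Big(\operatorname{Var}F-\tfrac12\mathcal E(F)\Big)&\le\sum_b\mathbb E_x\mathcal Q(P_{b,x})\\
&\le2\sum_b\mathbb E_x\big[\mathcal Q(\Phi_{b,x})+\mathcal Q(R_{b,x})\big]\le\Big(2K+\frac{4d}h\Big)\mathcal E(F).
\end{aligned}
$$
By the choice of $K$, this gives $\frac L{18}\operatorname{Var}F\le3K\mathcal E(F)$. Hence $\gamma(H)\ge L/(54K\omega)=L\alpha'/1080$. ∎

## 5 $\lambda_\infty$ of a Bounded Degree Graph

It remains to remove the weights and the hyperedges, with a degree bound that depends only on the arity.

**Lemma 14.** *There is an absolute constant $c_1>0$ such that the following holds for all sufficiently large $d$. From a connected $d$-ary hypergraph $H$, one can construct in polynomial time a connected simple graph $G$ of maximum degree at most $2d$ with*
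$$c_1\gamma(H)/d\le\lambda_\infty(G)\le2\gamma(H)/d .$$

We use explicit expanders of every size, which are obtained by merging vertices in the graphs of [GG81].

**Fact 15.** *For every $n$ one can construct in polynomial time a simple $n$-vertex graph of degree $O(1)$ on which every $f$, with mean $\bar f$, satisfies*
$$\sum_u(f(u)-\bar f)^2=O\Big(\sum_{uv\in E}(f(u)-f(v))^2\Big).$$

*Proof of Lemma 14.* Let $H$ have a list of $n$ edges, so a vertex $x$ occurs $dn\mu(x)$ times. Replace $x$ by a *cloud*, which is an expander on $d^2n\mu(x)$ vertices.

For each listed edge $(x_1,\dots,x_d)$, add a complete bipartite graph between $d$ new *hubs* and $d$ new *ports*. Join the $j$-th port to $d$ vertices of the cloud of $x_j$, in such a way that each cloud vertex meets exactly one port. Hubs have degree $d$, ports have degree $2d$, and cloud vertices have degree $O(1)$. The graph is connected.

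For a port or cloud vertex $u$, let $x_u$ be the corresponding vertex of $H$. Write
$$\nabla f(v)=\max_{u\in N(v)}|f(u)-f(v)|,\qquad J=\sum_v\nabla f(v)^2 .$$

**Upper bound.** Given $F$, put $f(u)=F(x_u)$ on clouds and ports, and put $f=F(x_1)$ on the hubs of $(x_1,\dots,x_d)$. Then $\nabla f=0$ on clouds, so $J\le2dn\,\mathbb E_e(\operatorname{osc}_eF)^2$. The clouds alone contribute at least $d^2n\operatorname{Var}_\mu F$ to $\sum_v(f(v)-\bar f)^2$. Thus $\lambda_\infty(G)\le2\gamma(H)/d$.

**Lower bound.** Given $f$, let $F(x)$ be its mean on the cloud of $x$. By Fact 15,
$$
\sum_{u\text{ in a cloud}}(f(u)-F(x_u))^2=O(J). \tag{10}
$$
Compare each port with its $d$ cloud neighbors. These neighbor sets are disjoint, so
$$
d\sum_{\text{ports }p}(f(p)-F(x_p))^2\le2\sum_{u\text{ in a cloud}}\big[\nabla f(u)^2+(f(u)-F(x_u))^2\big]=O(J).
$$
For every hub $w$ of an edge $e$,
$$
(\operatorname{osc}_eF)^2\le8\nabla f(w)^2+8\sum_{\text{ports }p\text{ of }e}(f(p)-F(x_p))^2 .
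$$
Summing over all hubs gives
$$
dn\,\gamma(H)\operatorname{Var}_\mu F\le dn\,\mathbb E_e(\operatorname{osc}_eF)^2=O(J). \tag{11}
$$

Let $\bar F=\mathbb E_\mu F$. By (10), the clouds contribute $O(J)+d^2n\operatorname{Var}_\mu F$ to $\sum_v(f(v)-\bar F)^2$. Match ports injectively to adjacent cloud vertices, and hubs injectively to adjacent ports. This bounds the contribution of ports and hubs by a constant multiple of the same expression.

Finally, $(\operatorname{osc}_eF)^2\le2\sum_{x\in e}(F(x)-\bar F)^2$ for every $F$, so $\gamma(H)\le2d$. With (11) we conclude that
$$
\sum_v(f(v)-\bar F)^2=O\big(J+dJ/\gamma(H)\big)=O\big(dJ/\gamma(H)\big).\qquad∎
$$

*Proof of Theorem 1.* Let $L$ be the largest power of two with $2^{L+1}\le\Delta$, so $L\ge(\log_2\Delta-1)/2$. Apply Lemma 14, with $d=2^L$, to the hypergraph of Theorem 12, and set $\alpha=2\alpha'/d$. In the Yes case $\lambda_\infty(G)\le\alpha$. In the No case $\lambda_\infty(G)\ge c_1L\alpha/2160$. For fixed $\Delta$, every step takes deterministic polynomial time. ∎

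## 6 Conclusion

Together with the semidefinite algorithm, Theorem 1 determines the approximability of $\lambda_\infty$ in each fixed degree up to an absolute constant, assuming only $\mathrm P\ne\mathrm{NP}$.

The exponent of the reduction grows with $\Delta$, so the argument does not give an $\Omega(\log|V|)$ gap. Our threshold $\alpha$ is also too small for the Cheeger inequality to separate the vertex expansions in the two cases. The conditional bounds of [LRV13] for vertex expansion itself therefore do not follow. Nor do we resolve the complexity of $\lambda_\infty$ on unweighted trees, which [FLST20] conjecture to be polynomial.

## Appendix A: Omitted Proofs

### A.1 Correcting the Table

*Proof of Lemma 7.* We iterate the plurality correction of Rubinfeld and Sudan [RS96]. For $\theta=(v,t_1,\dots,t_7)$, write
$$D_\theta=\partial_{t_1v}\cdots\partial_{t_7v}=\mathrm{Id}+R_\theta .$$
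Here $R_\theta$ is a sum of $127$ translations, which we call the *$\theta$-shifts*. For random $\theta$, each shift is distributed as $tv$. All these operators commute.

Let $\Theta$ be the set of $\theta$ for which $D_\theta s$ has support of density at most $\sqrt\delta$. By Markov's inequality, $\Pr[\Theta]\ge1-\sqrt\delta\ge1/2$. Below, $\theta$ and $\theta'$ are independent and conditioned on $\Theta$. For a table $f$, put
$$E_\theta=\operatorname{supp}D_\theta f,\qquad\operatorname{err}(f)=\max_{\theta\in\Theta}\mu(E_\theta).$$
Suppose $\operatorname{err}(f)=\delta'\le\sqrt\delta$, and let $f'(y)$ be a most likely value of $R_\theta f(y)$. We show that $f'$ differs from $f$ on at most a $2\delta'$ fraction of $Y$ and that $\operatorname{err}(f')\le\delta'/2$.

If $f'(y)\ne f(y)$, then $\Pr_\theta[y\in E_\theta]\ge1/2$. This proves the first assertion.

For the second, let $\eta=10^{-3}$. For $E\subseteq Y$, let $E^+$ be the set of $y$ such that, with probability at least $\eta$, some $\theta'$-shift of $y$ lies in $E$. On $E^+$ we have $T1_E\ge\eta/254$. If $\mu(E)\le\eta/508$, then (2) and Chebyshev's inequality give $\mu(E^+)=O(\lambda^2\mu(E))$.

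Call $y$ *good* if $\Pr_\theta[y\in E_\theta^+]<\eta$. All but an $O(\lambda^2\delta')$ fraction of points are good. In characteristic two,
$$R_\theta+R_{\theta'}=R_{\theta'}D_\theta+R_\theta D_{\theta'} .$$
At a good point $y$, each of $R_{\theta'}D_\theta f(y)$ and $R_\theta D_{\theta'}f(y)$ is nonzero with probability at most $2\eta$. Thus $R_\theta f(y)=R_{\theta'}f(y)$ with probability at least $1-4\eta$. It follows that $\Pr_{\theta'}[R_{\theta'}f(y)=f'(y)]\ge1-4\eta$.

Now fix $\theta\in\Theta$. Suppose that $y\notin E_\theta^+$ and that $y$ and all its $\theta$-shifts are good. Since $128\cdot4\eta+\eta<1$, there is a $\theta'$ such that $f'=R_{\theta'}f$ at these $128$ points and no $\theta'$-shift of $y$ lies in $E_\theta$. Then
$$D_\theta f'(y)=R_{\theta'}D_\theta f(y)=0 .$$
So $\operatorname{err}(f')=O(\lambda^2\delta')\le\delta'/2$ for large $q$.

Start from $s$ and repeat. Since $Y$ is finite, we reach a table $g$ with $\operatorname{err}(g)=0$ after changing at most a $4\sqrt\delta$ fraction of the entries.

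Let $V'$ be the set of directions $v$ with $\Pr_{t_1,\dots,t_7}[(v,t_1,\dots,t_7)\notin\Theta]<2^{-7}$. It has probability at least $1-2^7\sqrt\delta\ge1/2$. For $v\in V'$, Fact 6 with $B=\mathbb Fv$ shows that all sevenfold differences of $g$ along $v$ vanish. ∎

### A.2 The Local Code

*Proof of Lemma 8.* Put $s_0=1$. The quantities $s_is_{i'}^{2^j}$, for $0\le i,i'\le3$ and $0\le j<\ell$, are $\mathbb F_2$-linear functions of $[s]$. Conversely, every entry of $[s]$ has the form
$$
\operatorname{Tr}(as_i)\operatorname{Tr}(bs_{i'})=\sum_{j<\ell}\operatorname{Tr}\big(ab^{2^j}s_is_{i'}^{2^j}\big).
$$
These quantities therefore define an injective $\mathbb F_2$-linear map on $\Sigma$. Under this map, the coordinate $(i,i',j)$ of a word of $C$ lies in the function space
$$
U_j=\operatorname{span}_{\mathbb F}\{t^{k+2^jk'}:0\le k,k'\le6\},\qquad\dim U_j\le49 .
$$

A nonzero function in $U_j$ has at most $12q_0$ zeros. If $2^j\le q_0$, its degree is at most $12q_0$. Otherwise its $2^{\ell-j}$-th power is a combination of the functions $t^{2^{\ell-j}k+k'}$, and so has degree at most $12q_0$. Hence a nonzero word of $C$ vanishes on at most a $12/q_0$ fraction of $\mathbb F$.

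Now choose points one at a time. While the subspace of $U_j$ vanishing on the chosen points is nonzero, the next point lowers its dimension except with probability $12/q_0$. By a union bound over $j$, $49$ points fail to determine $C$ with probability at most $49\cdot12\,\ell/q_0=o(1)$. ∎
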